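\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\widetilde{G}}
\newcommand{\T}{\widetilde{T}}
\newcommand{\h}{\mathcal{H}(\G,K)}
\newcommand{\p}{\varpi}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\Hom}{Hom}

\title[The Metaplectic Satake Isomorphism]{An Elementary Proof of the Satake Isomorphism for Metaplectic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G$ be a tame metaplectic cover of a split reductive group over a non-archimedean local field. We give a short proof of the Satake isomorphism for $\G$. Weyl group invariance comes from one identity between rank one double cosets. The support of the Hecke algebra and the triangularity of the Satake map both come from the Gauss decomposition of a maximal compact subgroup.
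\end{abstract}

\maketitle

\section{Introduction}

Fix a non-archimedean local field $F$ with ring of integers $O$ and a split reductive group scheme $\mathbf{G}$ over $O$. Put $G=\mathbf{G}(F)$ and $K=\mathbf{G}(O)$. We consider a metaplectic cover
\[
1\rightarrow\mu_n\rightarrow\G\rightarrow G\rightarrow 1
\]
that is split over $K$ and has degree prime to the residue characteristic. McNamara \cite[Theorem 10.1]{mcn} proved that its spherical Hecke algebra is isomorphic to $\C[\La]^W$, where $W$ is the Weyl group and $\La$ is a sublattice of the cocharacter lattice. Our aim is a simpler proof of this result, which appears below as Theorem \ref{main}.

The case $n=1$ is Satake's theorem \cite{satake}, and covers of general linear groups were studied by Kazhdan and Patterson \cite{kp}. For a cover there are three things to prove. One must find the double cosets that support a function in the Hecke algebra, show that the Satake map has $W$-invariant image, and show that it is triangular. McNamara treats the first by analysing the groups $K\cap tKt^{-1}$. For the second he continues intertwining operators analytically and applies a metaplectic Gindikin--Karpelevich formula. For the third he quotes Bruhat and Tits \cite[4.4.4]{bt}. The shortest earlier proof known to us is that of Li \cite[\S 3.2]{li}, who also allows non-split groups; see also \cite{gg,weissman}. Li determines the support and then follows the usual proof for linear groups. That proof, as given by Cartier \cite[Theorem 4.1]{cartier}, obtains invariance by rewriting the Satake transform at regular elements as an orbital integral, and again takes triangularity from Bruhat and Tits.

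We replace these three arguments by two calculations. The first shows that $W$-invariance holds before any rank one integral is taken. In $GL_2$ the matrices
\[
\begin{pmatrix}b&y\\0&d\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}d&y\\0&b\end{pmatrix}
\]
have the same elementary divisors, so they lie in the same double coset. Lemma \ref{swap} lifts this fact to $\G$, with no root of unity appearing. The second calculation, Theorem \ref{coset}, applies the Gauss decomposition of $K$ to a double coset directly in $\G$. It gives the existence of the standard basis, the triangularity and the leading coefficient all at once. We thus need no intertwining operators, orbital integrals or cocycle formulae, and we do not appeal to \cite[4.4.4]{bt}. Beyond the basic properties of root subgroups, we quote only the Iwasawa and Cartan decompositions and the usual generators of $K$.

Several ingredients are old. Reduction of $W$-invariance to rank one is a familiar step, used for instance by Gaussent and Rousseau \cite{gr}, who then count in a tree. The Gauss decomposition is classical, and our proof of it is Tavgen's rank reduction in the form given by Smolensky, Sury and Vavilov \cite{ssv}. Lemma \ref{positive} is the well-known $p$-adic form of a lemma of Harish-Chandra, and we prove it by the induction of Gindikin and Karpelevich \cite{gk}. Weyl invariant genuine characters were studied by Savin \cite{savin} and by Gan and Gao \cite{gg}. The definition of the Satake map by eigenvalues follows \cite{mcn}, where it is attributed to Kazhdan. Our contribution is Lemma \ref{swap}, Theorem \ref{coset} as a statement in the cover, and the proof that they make possible.

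After fixing notation, we lift the unipotent subgroups and set up the unramified principal series. We then study the Hecke algebra, and finish with the isomorphism itself.

\section{Preliminaries}\label{prelim}

Let $\p$ be a uniformiser of $F$, let $q$ be the order of the residue field and $p$ its characteristic, and normalise the absolute value by $|\p|=q^{-1}$. We assume that $n$ divides $q-1$, which covers the hypothesis $2n\mid q-1$ of \cite{mcn}. The $n$-th Hilbert symbol $(\cdot,\cdot)$ takes values in $\mu_n\subset F^\times$, and $y\mapsto(\p,y)$ maps $O^\times$ onto $\mu_n$.

Choose a split maximal torus of $\mathbf{G}$ over $O$ and a set $\Phi^+$ of positive roots. Write $T$ for the $F$-points of the torus, $Y$ for its cocharacter lattice, and $U$, $U^-$ for the positive and negative maximal unipotent subgroups of $G$. The value of $\la\in Y$ at $x\in F^\times$ is written $x^\la$. We write $\mu>\la$ if $\mu-\la$ is a non-empty sum of positive coroots, and call $\la$ antidominant if $\langle\al,\la\rangle\leq0$ for all $\al\in\Phi^+$. For $t\in T$ put $\delta(t)=\prod_{\al\in\Phi^+}|\al(t)|$. For a subgroup $X$ of $G$ put $X_K=X\cap K$.

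Each $\al\in\Phi^+$ gives a homomorphism $\varphi_\al\colon\mathbf{SL}_2\to\mathbf{G}$ over $O$. Set
\[
e_\al(x)=\varphi_\al\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
e_{-\al}(x)=\varphi_\al\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad
K_\al=\varphi_\al(SL_2(O)).
\]
When a simple root $\al$ has been fixed, $V$ denotes the subgroup generated by the root subgroups of the other positive roots, and $V^-$ its opposite. Both are normalised by $K_\al$. We have $U=Ve_\al(F)$ and $U^-=V^-e_{-\al}(F)$, and likewise for $O$-points.

We use three textbook facts about the linear group $G$; see \cite{im} and \cite[4.4.3]{bt}.
\begin{enumerate}
\item (Iwasawa) $G$ is the disjoint union of the sets $\p^\la UK$ with $\la\in Y$.
\item (Cartan) $G$ is the union of the sets $K\p^\la K$ with $\la$ antidominant.
\item $K$ is generated by $T_K$ and the groups $K_\al$ with $\al$ simple.
\end{enumerate}
The last follows from the Bruhat decomposition over the residue field, since the kernel of reduction lies in $U_K^-T_KU_K$.

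Let $B$ be a $W$-invariant symmetric bilinear form $Y\times Y\to\Z$. Throughout, $\G$ is any topological central extension of $G$ by $\mu_n$ whose commutator on the inverse image $\T$ of $T$ is
\begin{equation}\label{comm}
[x^\la,y^\mu]=(x,y)^{B(\la,\mu)},
\end{equation}
together with any continuous splitting over $K$. These are the data in terms of which the theorem of \cite{mcn} is stated, and it will not matter how they were constructed. Using the splitting, we regard $K$, $T_K$ and $K_\al$ as subgroups of $\G$.

Fix a faithful character $\epsilon\colon\mu_n\to\C^\times$. A function $f$ is \emph{genuine} if $f(\zeta g)=\epsilon(\zeta)f(g)$ for all $\zeta\in\mu_n$, and \emph{anti-genuine} if the same holds with $\epsilon^{-1}$.

Define $\nu\colon G\to Y$ by $g\in\p^{\nu(g)}UK$. We pull back $\nu$ to $\G$, and $\delta$ and the roots to $\T$. Note that $\nu$ is left $U$-invariant and right $K$-invariant, and that $\nu(tg)=\nu(t)+\nu(g)$ for $t\in\T$.

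\section{Splitting Properties}

The following is a standard fact, proved more generally in \cite[Appendix I]{mw}.

\begin{proposition}
Over any closed subgroup $N$ of a conjugate of $U$, the cover has a unique continuous splitting.
\end{proposition}

\begin{proof}
The group $N$ is an increasing union of open pro-$p$ subgroups $P$. As $p\nmid n$, the inverse image of $P$ is the direct product of $\mu_n$ and a Sylow pro-$p$ subgroup. This gives a splitting over $P$. It is unique, because every continuous homomorphism $P\to\mu_n$ is trivial. Hence these splittings patch together.
\end{proof}

By uniqueness, the lifts are compatible with inclusions, with conjugation and with the splitting over $K$. So we also regard $U$, $U^-$ and the root subgroups as lying in $\G$. For $t\in\T$ and any root $\beta$ we then have
\begin{equation}\label{conj}
te_\beta(x)t^{-1}=e_\beta(\beta(t)x)
\end{equation}
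in $\G$. For $\al$ simple and $x\in F^\times$, define
\[
w_\al(x)=e_{-\al}(-1/x)\,e_\al(x)\,e_{-\al}(-1/x)\in\G.
\]
This element lies over $\varphi_\al(\begin{smallmatrix}0&x\\-1/x&0\end{smallmatrix})$, which represents the simple reflection $s_\al$. We have $w_\al(1)\in K_\al$, and (\ref{conj}) gives
\begin{equation}\label{wconj}
tw_\al(x)t^{-1}=w_\al(\al(t)x).
\end{equation}

\section{Principal Series Representations}

Put
\[
\La=\{\la\in Y\mid B(\la,\mu)\in n\Z\text{ for all }\mu\in Y\},
\]
and let $Z$ be the inverse image of $\{\p^\la\mid\la\in\La\}$ in $\T$. By (\ref{comm}), $Z$ is central in $\T$. Conjugation therefore defines an action of $W$ on $Z$ that is independent of the choice of representatives. The map $\nu\colon Z\to\La$ is a $W$-equivariant surjection with kernel $\mu_n$. For each $\la\in\La$ we choose an element $z_\la\in Z$ above it.

\begin{lemma}\label{vanish}
Let $f$ be a genuine or anti-genuine function on $\G$ that is $T_K$-invariant on both sides. Then $f(t)=0$ for all $t\in\T$ with $\nu(t)\notin\La$.
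\end{lemma}

\begin{proof}
Choose $\mu\in Y$ with $n\nmid B(\nu(t),\mu)$ and a unit $y$ such that $(\p,y)$ generates $\mu_n$. By (\ref{comm}), the element $k=y^\mu\in T_K$ satisfies $tk=\zeta kt$ with $\zeta\neq1$. Thus $f(t)=\epsilon(\zeta)^{\pm1}f(t)$.
\end{proof}

\begin{lemma}\label{base}
The group $Z$ has a $W$-invariant genuine character.
\end{lemma}

\begin{proof}
Since $Z$ is abelian, the products $\prod_\al t_\al\,s_\al(t_\al)^{-1}$, with one element $t_\al\in Z$ for each simple root $\al$, form a subgroup $A$. Suppose that such a product lies in $\mu_n$. Its image under $\nu$ is $\sum_\al\langle\al,\nu(t_\al)\rangle\al^\vee$, so each $\langle\al,\nu(t_\al)\rangle$ is zero. Then $\al(t_\al)=1$, so $t_\al$ commutes with $w_\al(1)$ by (\ref{wconj}), and the product is $1$. Hence $\mu_n$ embeds in $Z/A$. Any extension of $\epsilon$ to a character of $Z/A$ will do.
\end{proof}

The group $H=Z\times T_K$ is a maximal abelian subgroup of $\T$, by the commutator computed in Lemma \ref{vanish}. Given a genuine character $\chi$ of $Z$, extend it to $H$ trivially on $T_K$. The \emph{unramified principal series} $I(\chi)$ is the space of smooth functions $\phi\colon\G\to\C$ with
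\[
\phi(hug)=\delta^{1/2}(h)\chi(h)\phi(g)\qquad(h\in H,\ u\in U),
\]
on which $\G$ acts by right translation. Inducing in stages through $\T U$ gives the model used in \cite{mcn}.

Since $ZU\cap K=U_K$, there is a $K$-fixed vector $\phi_\chi\in I(\chi)$ that is supported on $ZUK$ and satisfies $\phi_\chi(zuk)=\delta^{1/2}(z)\chi(z)$. By the Iwasawa decomposition and Lemma \ref{vanish}, every $K$-fixed vector vanishes outside $ZUK$. Therefore
\begin{equation}\label{line}
I(\chi)^K=\C\phi_\chi.
\end{equation}

\section{The spherical Hecke algebra}

Let $\h$ be the convolution algebra of compactly supported anti-genuine functions on $\G$ that are $K$-invariant on both sides. Haar measures are chosen so that $\mu_nK$ and $U_K$ have volume $1$. We describe the double cosets with the help of two classical lemmas, both of which take place in the linear group $G$.

\begin{lemma}[Gauss decomposition]\label{gauss}
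$K=U_KU_K^-T_KU_K$.
\end{lemma}

\begin{proof}
Write $P=T_KU_K$ and $X=U_KU_K^-P$, and let $\al$ be simple. Given a matrix in $SL_2(O)$, adding a multiple of the second row to the first makes the upper left entry a unit. Adding a multiple of the first row to the second then makes the matrix upper triangular. Thus $e_\al(O)e_{-\al}(O)P=K_\al P$, and
\[
X=V_KV_K^-\,e_\al(O)e_{-\al}(O)P=V_KV_K^-K_\al P.
\]
So $X$ is stable under left multiplication by $K_\al$. It is also stable under $T_K$. These groups generate $K$, and hence $X=K$.
\end{proof}

\begin{lemma}\label{positive}
If $v\in U^-$ and $v\notin K$, then $\nu(v)>0$.
\end{lemma}

\begin{proof}
A reduced word for the longest element of $W$ gives a chain of positive systems from $-\Phi^+$ to $\Phi^+$. Each step replaces a root $-\beta$, simple in the current system, by $\beta\in\Phi^+$. Let $U^-=N_0,N_1,\ldots,N_r=U$ be the corresponding unipotent groups. We claim that for each $i$,
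\[
\text{either}\quad v\in(U^-\cap N_i)K\quad\text{or}\quad v\in N_i\p^\mu K\text{ for some }\mu>0.
\]
The case $i=r$ is the lemma, and the case $i=0$ is clear.

Assume the claim for $i-1$. Since $N_{i-1}=(N_{i-1}\cap N_i)e_{-\beta}(F)$, we can write $v\in u\p^\mu e_{-\beta}(x)K$ with $u\in N_{i-1}\cap N_i$. Here $\mu=0$ and $u\in U^-$ in the first alternative, and $\mu>0$ in the second. If $x\in O$, the same alternative holds for $i$. Otherwise $1/x$ has valuation $m>0$, and the identity
\[
\begin{pmatrix}1&0\\x&1\end{pmatrix}=
\begin{pmatrix}1&1/x\\0&1\end{pmatrix}
\begin{pmatrix}1/x&0\\0&x\end{pmatrix}
\begin{pmatrix}0&-1\\1&1/x\end{pmatrix}
\]
gives $v\in N_i\p^{\mu+m\beta^\vee}K$, which is the second alternative.
\end{proof}

We now return to the cover. Let $\La^-$ be the set of antidominant elements of $\La$.

\begin{theorem}\label{coset}
Let $\la\in\La^-$. Every $g\in Kz_\la K\subset\G$ either lies in $z_\la K$ or satisfies $\nu(g)>\la$.
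\end{theorem}

\begin{proof}
Write $z=z_\la$. This element commutes with $T_K$, and $z^{-1}U_Kz\subset U_K$ because $\la$ is antidominant. So $T_KU_KzK=zK$, and Lemma \ref{gauss} gives
\[
KzK=U_KU_K^-zK\subset U_K\,z\,U^-K.
\]
Write $g=uzvk$ accordingly. If $v\in K$, then $g\in U_KzK=zK$. If not, then $\nu(g)=\la+\nu(v)>\la$ by Lemma \ref{positive}.
\end{proof}

\begin{corollary}\label{span}
For each $\la\in\La^-$ there is a function $c_\la\in\h$ supported on $\mu_nKz_\la K$ with $c_\la(z_\la)=1$. These functions span $\h$.
\end{corollary}

\begin{proof}
If $\zeta\in\mu_n$ and $\zeta z_\la\in Kz_\la K$, then the theorem gives $\zeta z_\la\in z_\la K$, so $\zeta=1$. The $n$ double cosets $\zeta Kz_\la K$ are therefore disjoint, and we may define $c_\la$ to be $\epsilon(\zeta)^{-1}$ on $\zeta Kz_\la K$ and zero elsewhere. These functions span by the Cartan decomposition and Lemma \ref{vanish}.
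\end{proof}

\section{Satake Isomorphism}

Let $\chi_0$ be any $W$-invariant genuine character of $Z$; there is one by Lemma \ref{base}. Every genuine character of $Z$ is uniquely of the form $\chi_0\cdot(\xi\circ\nu)$ with $\xi\in\Hom(\La,\C^\times)$. By (\ref{line}), an element $f\in\h$ acts on the $K$-fixed vectors of the corresponding principal series by a scalar, which we call $Sf(\xi)$. Being defined by an action, $S$ is an algebra homomorphism from $\h$ to the functions on $\Hom(\La,\C^\times)$. We identify the group algebra $\C[\La]$ with the regular functions on this torus, so that its basis element $e^\la$ is the function $\xi\mapsto\xi(\la)$.

In \cite{mcn} the genuine characters are parametrised by means of a $W$-equivariant splitting $s\colon\La\to Z$. This is the choice $\chi_0(\zeta s(\la))=\epsilon(\zeta)$, and for it our $S$ is the Satake map of that paper.

\begin{theorem}[Satake Isomorphism]\label{main}
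The map $S$ is an isomorphism of algebras from $\h$ onto $\C[\La]^W$.
\end{theorem}

We first compute $S$. For $z\in Z$ put
\[
\hat f(z)=\delta^{1/2}(z)\int_Uf(zu)\,du.
\]
The scalar by which $f$ acts on $\phi_\chi$ is $\int_{\G}f(g)\phi_\chi(g)\,dg$. The integrand is a finitely supported function on $G/K=\bigsqcup_{\la\in Y}\p^\la U/U_K$, and only the terms with $\la\in\La$ contribute. Hence
\begin{equation}\label{formula}
Sf=\sum_{\la\in\La}\chi_0(z_\la)\hat f(z_\la)\,e^\la\in\C[\La],
\end{equation}
and each coefficient is independent of the choice of $z_\la$.

The $W$-invariance of this expression is a consequence of the following identity.

\begin{lemma}\label{swap}
Let $\al$ be a simple root and $z\in Z$. Put $z'=s_\al(z)$ and $a=\al(z)$. Then for all $x\in F$ we have, in $\G$,
\[
K_\al\,ze_\al(x)\,K_\al=K_\al\,z'e_\al(ax)\,K_\al.
\]
\end{lemma}

\begin{proof}
Since $\al(z')=1/a$, equation (\ref{conj}) gives $ze_\al(x)=e_\al(ax)z$ and $z'e_\al(ax)=e_\al(x)z'$. So if $x$ or $ax$ lies in $O$, the two sides are $K_\al zK_\al$ and $K_\al z'K_\al$. These are equal because $w_\al(1)\in K_\al$ conjugates $z$ to $z'$.

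Otherwise $1/x$ and $1/(ax)$ both lie in $O$. By (\ref{conj}) and the definition of $w_\al$,
\begin{align*}
zw_\al(x)&=e_{-\al}(-1/(ax))\cdot ze_\al(x)\cdot e_{-\al}(-1/x),\\
z'w_\al(ax)&=e_{-\al}(-1/x)\cdot z'e_\al(ax)\cdot e_{-\al}(-1/(ax)),
\end{align*}
and all four outer factors lie in $K_\al$. It remains to observe that
\[
zw_\al(x)=w_\al(ax)z=z'w_\al(ax).
\]
The first equality is (\ref{wconj}), and the second holds because $w_\al(ax)$ represents $s_\al$.
\end{proof}

\begin{lemma}\label{invariant}
For every $f\in\h$, the element $Sf$ is $W$-invariant.
\end{lemma}

\begin{proof}
Keep the notation of Lemma \ref{swap}. By (\ref{formula}) and the invariance of $\chi_0$, it is enough to show that $\hat f(z)=\hat f(z')$. The compact group $K_\al$ normalises $V$, and so preserves its Haar measure. Hence the function $f_V(g)=\int_Vf(gv)\,dv$ is $K_\al$-invariant on both sides. Writing $du=dx\,dv$ and applying Lemma \ref{swap}, we get
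\[
\int_Uf(zu)\,du=\int_Ff_V(ze_\al(x))\,dx=\int_Ff_V(z'e_\al(ax))\,dx=|a|^{-1}\int_Uf(z'u)\,du.
\]
Finally $\delta^{1/2}(z')=|a|^{-1}\delta^{1/2}(z)$, since $s_\al$ negates $\al$ and permutes the other positive roots.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{invariant}, $S$ is an algebra homomorphism into $\C[\La]^W$. The orbit sums $d_\la=\sum_{\mu\in W\la}e^\mu$ with $\la\in\La^-$ form a basis of $\C[\La]^W$.

Let $\la\in\La^-$, and suppose that $c_\la(z_\mu u)\neq0$ with $\mu\in\La$ and $u\in U$. By Theorem \ref{coset}, either $\mu>\la$ or $z_\mu u\in\mu_nz_\la K$. The latter means that $\mu=\la$ and $u\in U_K$, and then $c_\la(z_\la u)=1$. So (\ref{formula}) gives
\[
Sc_\la=\chi_0(z_\la)\delta^{1/2}(z_\la)\,d_\la+\sum_{\mu\in\La^-,\ \mu>\la}a_{\la\mu}d_\mu
\]
for some $a_{\la\mu}\in\C$, almost all zero. The function $\la\mapsto-\sum_{\al\in\Phi^+}\langle\al,\la\rangle$ takes non-negative integer values on $\La^-$ and decreases strictly as $\la$ increases. By induction on its value, the elements $Sc_\la$ form a basis of $\C[\La]^W$. The $c_\la$ span $\h$ by Corollary \ref{span}, so $S$ is bijective.
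\end{proof}

In particular, $\h$ is commutative and has the $c_\la$ as a basis. The character $\chi_0$ serves only to give coordinates. By (\ref{formula}), the theorem says equally that the map $f\mapsto\hat f$, which does not involve $\chi_0$, identifies $\h$ with the algebra of $W$-invariant finitely supported anti-genuine functions on $Z\cong H/T_K$.

\begin{thebibliography}{99}

\bibitem{bt} F. Bruhat and J. Tits, \emph{Groupes r\'eductifs sur un corps local I}, Publ. Math. IH\'ES \textbf{41} (1972), 5--251.

\bibitem{cartier} P. Cartier, \emph{Representations of $p$-adic groups: a survey}, Proc. Sympos. Pure Math. \textbf{33}, Part 1, Amer. Math. Soc., 1979, 111--155.

\bibitem{gg} W. T. Gan and F. Gao, \emph{The Langlands--Weissman program for Brylinski--Deligne extensions}, Ast\'erisque \textbf{398} (2018); arXiv:1409.4039.

\bibitem{gr} S. Gaussent and G. Rousseau, \emph{Spherical Hecke algebras for Kac--Moody groups over local fields}, Ann. of Math. \textbf{180} (2014); arXiv:1201.6050.

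\bibitem{gk} S. G. Gindikin and F. I. Karpelevich, \emph{Plancherel measure for symmetric Riemannian spaces of non-positive curvature}, Dokl. Akad. Nauk SSSR \textbf{145} (1962), 252--255.

\bibitem{im} N. Iwahori and H. Matsumoto, \emph{On some Bruhat decomposition and the structure of the Hecke rings of $p$-adic Chevalley groups}, Publ. Math. IH\'ES \textbf{25} (1965), 5--48.

\bibitem{kp} D. A. Kazhdan and S. J. Patterson, \emph{Towards a generalized Shimura correspondence}, Adv. Math. \textbf{60} (1986), 161--234.

\bibitem{li} W.-W. Li, \emph{La formule des traces pour les rev\^etements de groupes r\'eductifs connexes. I. Le d\'eveloppement g\'eom\'etrique fin}, J. Reine Angew. Math. \textbf{686} (2014); arXiv:1004.4011.

\bibitem{mcn} P. J. McNamara, \emph{Principal series representations of metaplectic groups over local fields}, in: Multiple Dirichlet series, L-functions and automorphic forms, Progr. Math. \textbf{300}, Birkh\"auser, 2012; arXiv:0911.2274.

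\bibitem{mw} C. M{\oe}glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Tracts in Math. \textbf{113}, Cambridge Univ. Press, 1995.

\bibitem{satake} I. Satake, \emph{Theory of spherical functions on reductive algebraic groups over $p$-adic fields}, Publ. Math. IH\'ES \textbf{18} (1963), 5--69.

\bibitem{savin} G. Savin, \emph{On unramified representations of covering groups}, J. Reine Angew. Math. \textbf{566} (2004), 111--134.

\bibitem{ssv} A. Smolensky, B. Sury and N. Vavilov, \emph{Gauss decomposition for Chevalley groups, revisited}, Int. J. Group Theory \textbf{1} (2012); arXiv:1109.5254.

\bibitem{weissman} M. H. Weissman, \emph{L-groups and parameters for covering groups}, Ast\'erisque \textbf{398} (2018); arXiv:1507.01042.

\end{thebibliography}

\end{document}
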